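\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{{\rm e}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\title{\bf Convergence without trees\\ in fermionic quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Salmhofer and Wieczerkowski on
the analyticity of the fermionic effective action, under their
hypotheses and with constants at least as good as theirs. Differentiating
Wick's rule once gives a linear recursion for interacting expectation
values, which we estimate by induction on the order of perturbation
theory. The induction closes because the sum over the fields to which a
new vertex can be attached is bounded by a total derivative. Apart from
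Wick's rule, the only result used is Gram's inequality.
\end{abstract}

\section{Introduction}

Gaussian moments of fermionic fields are determinants, so Gram's
inequality bounds them without factorials. To prove that perturbation
theory converges uniformly in the volume, one has to carry this bound
through a logarithm. This step is part of the constructions of fermionic
models that began with \cite{GK,FMRS,Le}. Salmhofer and Wieczerkowski
\cite{SW} isolated it as a norm bound for the effective action that holds
for arbitrary even interactions and has small explicit constants.

The standard proofs \cite{Le,AR,SW} write the logarithm as a sum over
trees. They need a tree or forest formula, a proof that the covariances
in that formula still satisfy Gram bounds, and a count of the trees.
Other approaches use the ring expansion \cite{FKT1,FKT2}, Polchinski's
equation \cite{BW,KMS,Du,OS}, or stochastic equations for Grassmann
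fields \cite{ABDG,DFG}.

The proof given here needs none of these tools. As in \cite{FKT2}, we
remove the logarithm by differentiating in the coupling constant, which
leaves the normalized expectation of an observable. We then switch off
the contractions between the observable and the whole interaction, by the
Ornstein--Uhlenbeck interpolation familiar from probability theory
\cite{NP}. This expresses the expectation as a Gaussian one plus
expectations of the same kind in which one vertex has been attached to
the observable.

The difficulty with such a recursion is that the vertex can be attached
to any of the $n$ fields of the observable, and $n$ grows with the order.
Paying a factor $n$ at each step would produce a factorial. We therefore
give each field a weight that is an affine function of the strength with
which it is still coupled to the interaction. The sum over the $n$ fields
is then the derivative of the product of the weights, and the
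interpolation integral returns that product with no factor $n$.

Sect.~2 fixes the notation and states the theorem, and Sect.~3 proves it.
In Sect.~4 we compare the proof with earlier ones and say which of its
ingredients are borrowed. The appendix, which the proof does not use,
shows that the admissible range of shifts of the norm parameter is
optimal.

\section{The setup and the main result}

\subsection{Fields and covariance}

Let $\bX$ be a finite set, and let $\int\dd X$ denote a fixed positive
multiple of the sum over $\bX$. We work in the Grassmann algebra with
generators $\psi(X),\bar\psi(X)$, $X\in\bX$. To treat both kinds together
we take a second copy $\bar\bX$ of $\bX$, put $\psi(\bar X)=\bar\psi(X)$,
and let $x,y$ denote points of $\bX\cup\bar\bX$.

The covariance $C$ is assumed to satisfy, with constants
$\gamma_C,\omega_C>0$ and vectors $f_X,g_X$ in a Hilbert space,
\begin{gather}
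C(X,Y)=\langle f_X,g_Y\rangle,\qquad
\norm{f_X}\le\gamma_C,\quad \norm{g_X}\le\gamma_C, \label{gram}\\
|C|:=\max\Big\{\sup_X\int\dd Y\,|C(X,Y)|,\
\sup_X\int\dd Y\,|C(Y,X)|\Big\}\le\omega_C\gamma_C^2 . \label{decay}
\end{gather}
Set $K(X,\bar Y)=-K(\bar Y,X)=C(X,Y)$, and $K(x,y)=0$ if $x$ and $y$ lie
in the same copy. The Gaussian integral $\int\dd\mu_C(\chi)$ is given by
Wick's rule with contraction $K$. That is, one sums over all pairings of
the factors of a monomial, moves paired factors $\chi(x),\chi(y)$ next to
each other with the resulting sign, and replaces them by $K(x,y)$. The
result is $\pm\det(C(X_i,Y_j))$ if the monomial consists of equally many
$\chi(X_i)$ and $\chi(\bar Y_j)$, and zero otherwise. The convolution
\[
(\mu_C*F)(\psi)=\int\dd\mu_C(\chi)\,F(\psi+\chi)
\]
obeys the same rule with a sum over partial pairings, the unpaired
factors being replaced by $\psi$. We shall use {\em Gram's inequality}
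(see \cite[Appendix B.4]{Sa}): for any vectors in a Hilbert space,
\[
\big|\det(\langle \xi_i,\eta_j\rangle)_{i,j=1}^d\big|\le
\prod_{i=1}^d\norm{\xi_i}\norm{\eta_i}.
\]

\subsection{Kernels and norms}

A {\em kernel} of degree $n\ge1$ is a function $u(x_1,\dots,x_n)$ in
which each variable ranges over a prescribed one of the two copies of
$\bX$. No symmetry is required. Its norm is
\[
|u|=\max_i\,\sup_{x_i}\int\prod_{l\ne i}\dd x_l\;|u(x_1,\dots,x_n)| .
\]
Every element of the algebra has a unique expansion
\begin{equation}\label{Vexp}
V=V(0)+\sum_v\int\dd y_1\cdots\dd y_{m_v}\;
v(y_1,\dots,y_{m_v})\,\psi(y_1)\cdots\psi(y_{m_v}).
\end{equation}
Here $v$ runs over the coefficient functions $v_{\bar m,m}$ of $V$. These
have degree $m_v=\bar m+m\ge1$ and are antisymmetric in their $\bar m$
barred variables, which come first, and in their $m$ unbarred variables.
For $h>0$ the seminorm of \cite{SW} is
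\[
\norm V_h=\sum_v|v|\,h^{m_v}.
\]
It vanishes on constants and is a norm on the elements with $V(0)=0$.
We need three standard facts.

\begin{itemize}
\item[(a)]
{\em For every kernel $u$ of degree $n$,
$\norm{\int u\,\psi(x_1)\cdots\psi(x_n)}_h\le|u|\,h^n$.} Indeed, the
coefficient function is an average of signed permutations of $u$.

\item[(b)]
{\em If $u$ is multiplied by a function of modulus at most $b$ and
integrated over a proper subset of its variables, the result has norm at
most $b\,|u|$.} This is immediate from the definition.

\item[(c)]
{\em If $u$ and $v$ have degrees $n,m\ge2$, then the kernel
\[
u\circ_{ij}v=\int\dd x_i\,\dd y_j\;
u(x_1,\dots,x_n)\,K(x_i,y_j)\,v(y_1,\dots,y_m)
\]
has norm at most $|u|\,|C|\,|v|$.} If the variable held fixed belongs to
$u$, integrate first over the $y_l$ with $l\neq j$, then over $y_j$, and
then over the free variables of $u$. The other case is symmetric.
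\end{itemize}

\subsection{The norm bound}

Let $V$ be even and $Z=(\mu_C*\E^V)(0)$. Whenever $Z\neq0$, the effective
action
\[
W(V)=\log\big(Z^{-1}\mu_C*\E^V\big)
\]
is defined by a terminating series and has no constant term. Its Taylor
coefficients are defined by
$W(\lambda V)=\sum_{p\ge1}\lambda^pW_p(V)/p!$ for small $\lambda$.

\begin{theorem}\label{main}
Assume \eqref{gram} and \eqref{decay}, and let $V$ be even with $V(0)=0$.
Let $h>0$, $\beta>1$, $h'=h+\beta\gamma_C$ and
$\omega\ge2\omega_C/(\beta-1)^2$. Then for all $p\ge1$,
\begin{equation}\label{orderp}
\norm{W_p(V)}_h\le(p-1)!\;\omega^{p-1}\norm V_{h'}^p .
\end{equation}
On the ball $\omega\norm V_{h'}<1$ we have $Z\neq0$, $W$ is analytic in
$V$ and in the fields, and for all $P\ge1$,
\begin{gather}
\norm{W(V)}_h\le-\frac1\omega\log\big(1-\omega\norm V_{h'}\big),
\label{logb}\\
\Big\Vert W(V)-\sum_{p=1}^P\frac1{p!}W_p(V)\Big\Vert_h\le
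\omega^P\,\frac{\norm V_{h'}^{P+1}}{1-\omega\norm V_{h'}} .\label{rem}
\end{gather}
\end{theorem}

Theorem 1 of \cite{SW} is the second statement in the two cases
$(\beta,\omega)=(3,\omega_C)$ and $(2,2\omega_C)$. For $\beta=3$ one may
here also take $\omega=\omega_C/2$.

\section{The recursion for the effective action}

\subsection{A family of Gaussian fields}

For $0<t\le1$ let $\chi_t(x)$ be new Grassmann generators, and put
$\phi_t=\psi+\chi_t$. Let $\bE$ integrate out the $\chi$'s by Wick's
rule, with the antisymmetric contraction
\begin{equation}\label{OU}
\bE\,[\chi_s(x)\chi_t(y)]=\frac{\min\{s,t\}}{\max\{s,t\}}\;K(x,y).
\end{equation}
We call $t$ a time. Every expression under $\bE$ will contain finitely
many times, so $\bE$ is an ordinary finite--dimensional Gaussian
integral. At equal times the contraction is $K$, hence
\begin{equation}\label{stat}
\bE\,F(\phi_t)=\mu_C*F\qquad\text{for every }t .
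\end{equation}
An {\em observable} with kernel $u$ and times $t_1,\dots,t_n$, where
$n\ge2$ is even, is an expression
\begin{equation}\label{obs}
G=\int\dd x_1\cdots\dd x_n\;u(x_1,\dots,x_n)\,
\phi_{t_1}(x_1)\cdots\phi_{t_n}(x_n).
\end{equation}

\begin{lemma}\label{free}
$\norm{\bE\,G}_h\le|u|\,(h+\gamma_C)^n$.
\end{lemma}

\begin{proof}
The functions $e_t=t^{-1}1_{[0,t^2]}$ are unit vectors in $L^2[0,1]$, and
$\langle e_s,e_t\rangle=s/t$ for $s\le t$. Thus
$\bE[\chi_s(X)\chi_t(\bar Y)]=\langle e_s\otimes f_X,\,e_t\otimes
g_Y\rangle$, and Gram's inequality gives
$|\bE\prod_{i\in I}\chi_{t_i}(x_i)|\le\gamma_C^{|I|}$ for all
$I\subset\{1,\dots,n\}$. Insert $\phi_t=\psi+\chi_t$ in \eqref{obs} and
multiply out. By (a) and (b), the term in which exactly the factors
$i\in I$ contribute $\chi$ has an expectation of seminorm at most
$|u|\,\gamma_C^{|I|}h^{n-|I|}$ (for $|I|=n$ the seminorm is zero). Now
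sum over $I$.
\end{proof}

\subsection{Decoupling an observable from the interaction}

Let $V$ be as in Theorem \ref{main}. For $0<t\le\min_it_i$, define the
expectation of $G$ with the interaction placed at time $t$ by
\begin{equation}\label{Sdef}
\langle G\rangle_t=
\frac{\bE\big[G\,\E^{\lambda V(\phi_t)}\big]}{\mu_C*\E^{\lambda V}}
=\sum_{k\ge0}\lambda^k\,S_k(G,t).
\end{equation}
The denominator is even and equals $1$ at $\lambda=0$, so this is a
well--defined formal power series in $\lambda$. Its coefficients are
polynomials in $\psi$.

Let $v$ be a coefficient function of $V$ and $0<s\le t$. Joining the
$i$th field of $G$ to the $j$th field of a vertex $v$ at time $s$ gives
\begin{equation}\label{graft}
G^{ivj}_s=\int(u\circ_{ij}v)\;
\prod_{l\ne i}\phi_{t_l}(x_l)\;\prod_{l\ne j}\phi_s(y_l),
\end{equation}
where all variables are integrated and the products are in increasing
order. This is again an observable: its degree $n+m_v-2$ is even and at
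least $2$. Its smallest time is $s$.

\begin{lemma}\label{rec}
For $0<t\le\min_it_i$,
\begin{equation}\label{recursion}
\langle G\rangle_t=\bE\,G+\lambda\int_0^t\dd s\,
\sum_{i=1}^n\sum_v\sum_{j=1}^{m_v}\frac{(-1)^{n-i+j-1}}{t_i}\;
\big\langle G^{ivj}_s\big\rangle_s .
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\psi(y_1)\cdots\psi(y_m)$, and evaluate $\bE[G\,F(\phi_s)]$ for
$0<s\le t$ by Wick's rule. The contractions within $G$ and those within
$F(\phi_s)$ do not depend on $s$. A mixed pair
$\phi_{t_i}(x_i),\phi_s(y_j)$ has contraction $(s/t_i)K(x_i,y_j)$. The
result is therefore a polynomial in $s$, and by \eqref{stat} its value at
$s=0$ is $(\bE\,G)(\mu_C*F)$.

Differentiation in $s$ singles out one mixed pair. That pair contributes
$K(x_i,y_j)/t_i$, the factors between its two members give the sign
$(-1)^{n-i}(-1)^{j-1}$, and Wick's rule applies to the remaining factors.
The sum over $j$ with the sign $(-1)^{j-1}$ is the left derivative of
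$F$. Integrating from $0$ to $t$, we get
\begin{multline*}
\bE[G\,F(\phi_t)]=(\bE\,G)(\mu_C*F)\\
+\int_0^t\dd s\sum_{i=1}^n\frac{(-1)^{n-i}}{t_i}
\int\dd^nx\,\dd y\;u\,K(x_i,y)\;
\bE\Big[\prod_{l\ne i}\phi_{t_l}(x_l)\,
\frac{\delta F}{\delta\psi(y)}(\phi_s)\Big].
\end{multline*}
By linearity this holds for every $F$. Take $F=\E^{\lambda V}$. Since $V$
is even, $\frac{\delta F}{\delta\psi(y)}=\lambda\frac{\delta
V}{\delta\psi(y)}\E^{\lambda V}$. Insert \eqref{Vexp} in
$\frac{\delta V}{\delta\psi(y)}$ and divide by $\mu_C*\E^{\lambda V}$.
\end{proof}

\subsection{The inductive bound}

Fix $r>0$ and put
\begin{equation}\label{theta}
a=h+\gamma_C,\qquad
\theta=\frac{|C|}{r}\sum_vm_v\,|v|\,(a+r)^{m_v-1}.
\end{equation}
In $\langle G\rangle_t$, the $i$th field is coupled to the interaction
with strength $t/t_i$. We give it the weight $a+rt/t_i$.

\begin{lemma}\label{ind}
For all $k\ge0$, all observables $G$ and all $0<t\le\min_it_i$,
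\begin{equation}\label{indb}
\norm{S_k(G,t)}_h\le\theta^k\,|u|\,\prod_{i=1}^n\Big(a+\frac{rt}{t_i}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $S_0(G,t)=\bE\,G$, the case $k=0$ follows from Lemma \ref{free}.
Assume \eqref{indb} for $k$. The $m_v-1$ new fields in \eqref{graft} have
time $s$, so by (c),
\[
\norm{S_k(G^{ivj}_s,s)}_h\le\theta^k\,|u|\,|C|\,|v|\,(a+r)^{m_v-1}
\prod_{l\ne i}\Big(a+\frac{rs}{t_l}\Big).
\]
The sum of $|C|\,|v|\,(a+r)^{m_v-1}$ over $v$ and $j$ is $r\theta$.
Taking the coefficient of $\lambda^{k+1}$ in \eqref{recursion}, we obtain
\begin{align*}
\norm{S_{k+1}(G,t)}_h
&\le\theta^{k+1}|u|\int_0^t\dd s\,\sum_{i=1}^n\frac r{t_i}
\prod_{l\ne i}\Big(a+\frac{rs}{t_l}\Big)\\
&=\theta^{k+1}|u|\int_0^t\dd s\;\frac{\dd}{\dd s}
\prod_{l=1}^n\Big(a+\frac{rs}{t_l}\Big)
\;\le\;\theta^{k+1}|u|\prod_{l=1}^n\Big(a+\frac{rt}{t_l}\Big).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{main}}

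Even elements commute, so by \eqref{stat} the $\lambda$--derivative of
$\log(\mu_C*\E^{\lambda V})$ is $\langle V(\phi_1)\rangle_1$. Hence
$W_p(V)/(p-1)!$ is the coefficient of $\lambda^{p-1}$ in
$\langle V(\phi_1)\rangle_1$, up to a constant term. By \eqref{Vexp},
$V(\phi_1)$ is a sum of observables with kernels $v$ and all times equal
to $1$. Lemma \ref{ind} gives
\[
\norm{W_p(V)}_h\le(p-1)!\;\theta^{p-1}\norm V_{a+r}.
\]
Choose $r=(\beta-1)\gamma_C/2$, so that $a+2r=h'$ and
$\norm V_{a+r}\le\norm V_{h'}$. By the binomial theorem,
\[
2r\,m\,(a+r)^{m-1}\le\big((a+r)+r\big)^m-\big((a+r)-r\big)^m\le(h')^m .
\]
Thus $\theta\le\frac{|C|}{2r^2}\norm V_{h'}\le\omega\norm V_{h'}$ by
\eqref{decay}, which proves \eqref{orderp}.

Now let $\omega\norm V_{h'}<1$. By \eqref{orderp}, the series
$\widetilde W(\lambda)=\sum_p\lambda^pW_p(V)/p!$ has radius of
convergence greater than $1$. The identity
\[
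\mu_C*\E^{\lambda V}=(\mu_C*\E^{\lambda V})(0)\;\E^{\widetilde W(\lambda)}
\]
holds for small $\lambda$, and therefore at $\lambda=1$. Its left side
is not zero, because convolution leaves the part of highest degree of a
polynomial unchanged. So $Z\neq0$ and $W(V)=\widetilde W(1)$. Summing
\[
\frac1{p!}\norm{W_p(V)}_h\le\frac1p\,\omega^{p-1}\norm V_{h'}^p
\]
over $p\ge1$ gives \eqref{logb}, and summing over $p>P$ gives
\eqref{rem}. By \eqref{rem}, $W$ is a limit of polynomials in $V$,
uniformly on every smaller ball, so it is analytic in $V$. It is a
polynomial in the fields, and \eqref{logb} bounds its expansion in the
fields at radius $h$, independently of $|\bX|$. \qed

\section{Discussion}

The proof in \cite{SW} extracts connected parts by the polymer formula
for the logarithm. It then derives the Brydges--Battle--Federbush tree
formula \cite{BF,Br}, shows that its interpolation matrices are positive
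and its weights normalized, and sums over trees by Cayley's formula with
prescribed incidence numbers. Here the logarithm is removed by a
derivative, and the tree formula is replaced by one use of the
fundamental theorem of calculus. Positivity need not be tracked, since
the single covariance \eqref{OU} serves for all orders. The normalization
of the weights and all counting are replaced by the last line of the
proof of Lemma \ref{ind}.

The shortest earlier argument that we know is that of Abdesselam and
Rivasseau \cite{AR}. It treats a quartic interaction and takes as inputs
the Brydges--Kennedy forest formula, its positivity property and Cayley's
theorem. To reach Theorem \ref{main} in that way one must also sum over
incidence numbers as in \cite{SW}. Among the flow equation methods, the
majorant method of \cite{BW}, completed in \cite{KMS}, passes through a
nonlinear Hamilton--Jacobi equation, and \cite{Du} uses a filtered
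noncommutative probability space. The recent proof of Obernolte and
Salmhofer \cite{OS} counts binary trees and their leaf trees, and has
$\beta=1+\sqrt{2\E}$ and $4\E\,\omega_C$ in place of $\omega$. These
works also have aims, such as controlling continuous flows, that we do
not pursue.

The ingredients of our proof have the following sources. The plan of
differentiating in $\lambda$ and solving a linear equation for the
normalized expectation is due to Feldman, Kn\"orrer and Trubowitz
\cite{FKT1,FKT2}, whose work is the closest to ours in structure. Their
operator is built with Wick ordering and attaches a whole layer of
vertices, whereas \eqref{recursion} attaches one. Lemma \ref{rec} is a
Grassmann form of the classical Gaussian covariance identity, which
Nourdin and Peccati \cite{NP} iterate to compute cumulants. In the
variable $-\log t$, \eqref{OU} is the Ornstein--Uhlenbeck covariance;
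Grassmann processes of this type are studied in \cite{ABDG}. The tensor
product in Lemma \ref{free} is the device of \cite{Le,AR,SW}. If one
wrote out the iteration of \eqref{recursion}, one would find the ordered
trees of \cite{BF,Br}, with ratios of successive times as interpolation
parameters, and the $e_t$ would play the role of Lesniewski's Gram
vectors. That interpolation integrals compensate for repeated
differentiation of a vertex goes back to Battle and Federbush \cite{BF}.

What we have not found in the literature is the inductive hypothesis
\eqref{indb}. It makes it unnecessary to write out the iteration, and it
yields the logarithm in \eqref{logb} directly.

Finally, \eqref{gram} enters only in Lemma \ref{free}, to bound
determinants with entries $\langle e_{s_i},e_{t_j}\rangle C(X_i,Y_j)$.
The proof therefore also covers the extension of Pedra and Salmhofer
\cite{PS}, in which $\gamma_C$ is replaced by a determinant bound.

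\appendix
\section{The case $\beta=1$}

It is left open in \cite{SW} whether the shift of the norm parameter can
be reduced to $\gamma_C$. Theorem \ref{main} allows every $\beta>1$. We
show that it fails for $\beta=1$ and $\omega=c\,\omega_C$, whatever the
numerical constant $c$.

Take $\bX=\{1,\dots,n\}$ with the counting measure and
$C(X,Y)=-\delta_{XY}$, so that $\gamma_C=\omega_C=1$. Let
$V=-\prod_X\bar\psi(X)\psi(X)$. Its only coefficient function has modulus
$(n!)^{-2}$ where the barred and the unbarred variables are both
permutations of $\bX$, and vanishes elsewhere. Its norm is thus $1/n$,
and for $h=1/n$,
\[
\norm V_{h+\gamma_C}=\frac{(1+1/n)^{2n}}{n}\le\frac{\E^2}{n},
\]
which is less than $1/c$ for large $n$. But $V^2=0$, so
\[
\mu_C*\E^{\lambda V}=1-\lambda\prod_X\big(1+\bar\psi(X)\psi(X)\big).
\]
The quadratic part of $W(\lambda V)$ is therefore
$-\frac{\lambda}{1-\lambda}\sum_X\bar\psi(X)\psi(X)$, which has a pole at
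$\lambda=1$. The example does not exclude a bound in which $c$ depends on
$h/\gamma_C$.

\end{document}
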